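# Unbounded energy growth in quasi periodic potentials with bounded resonant velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum particle on the line is driven by $N$ travelling cosine waves, so its Chirikov resonant velocities are bounded. On numerical evidence, Kachman, Fishman and Soffer conjectured that its kinetic energy cannot grow to infinity. We prove that this is false for every $N\ge3$ and all nonzero amplitudes. For a dense $G_\delta$ set of wave numbers and frequencies, and almost all phases, every initial state leaves every bounded range of momenta, in time average along a sequence of times.

## 1. Introduction

Potentials that are quasi periodic in space and time arise in optics experiments on hypertransport [3]. A wave accelerates a particle efficiently only near its resonant velocity $\omega_n/k_n$. Kachman, Fishman and Soffer [1] integrated the Schrödinger equation for a sum of such waves by the averaging method of [2]. They saw the spreading in momentum die out for fast particles. They conjectured that in one dimension bounded resonant velocities prevent the kinetic energy from growing to infinity. Their error bound grows with the final time and cannot decide this. Here we treat infinite times and disprove the conjecture within their model. Three waves of any strength suffice.

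The rigorous results known to us concern other settings. On the circle, Bourgain [4] proved logarithmic upper bounds for analytic potentials with Diophantine time frequencies, and constructed potentials with unbounded growth. On tori, small potentials give bounded energy for most frequencies [5]. Uniform bounds for spatially localized potentials are the subject of [6]. Baire category arguments give generic growth for the kicked rotor [7, 8], starting from ballistic motion at rational periods. In our problem the profile of the potential cannot be adjusted, and we have no such ballistic starting point.

The mechanism we use was proposed by Hone, Ketzmerick and Kohn [9]. They argued that dense avoided crossings keep the quasi-energy constant when a parameter changes slowly. The difficulty is to prove that the crossings are really avoided when the potential has only $N$ Fourier modes. We do this by making the mass complex, which leads to Bloch varieties of the kind studied in [10, 11]. To return to real mass we use a reflection argument in the spirit of Kotani [12] and the method of the Bernstein–Siciak cross theorem [13].

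Section 2 states the result and reduces it to a lattice problem, whose resonances are described in Section 3. Section 4 treats complex mass, and Section 5 draws the consequences for real mass. Section 6 proves the spreading in momentum.

## 2. The model and the result

### 2.1 The driven particle

Consider, on $L^2(\mathbb R)$,
$$i\partial_t\psi=-\tfrac12\partial_x^2\psi+\sum_{n=1}^N2A_n\cos(k_nx-\omega_nt+\phi_n)\,\psi,\qquad\psi(0)=\psi_0.\tag{2.1}$$
In [1] the amplitudes are equal and the phases are uniformly distributed. We write $\mathbb E$ for the average over $\phi\in\mathbb T^N$.

**Theorem.** *Let $N\ge3$ and let $A_1,\dots,A_N$ be nonzero real numbers. There is a dense $G_\delta$ set of $(k,\omega)\in\mathbb R^{2N}$, with all $k_n\ne0$, each point of which has the following property. There are times $t_j\to\infty$ such that, for almost every $\phi$, every $\psi_0\in L^2$ and every $R$,*
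$$\frac1{t_j}\int_0^{t_j}\int_{|p|\le R}|\hat\psi(p,t)|^2\,dp\,dt\longrightarrow0.\tag{2.2}$$
*In particular, $t_j^{-1}\int_0^{t_j}\|\partial_x\psi(t)\|^2dt\to\infty$ for every nonzero $\psi_0\in H^1$.*

This covers the Gaussian packets of [1] at any initial velocity, and a residual subset of the parameter box sampled there.

### 2.2 Reduction to a slowly driven lattice

Let $g_1,\dots,g_N$ be pairwise non-parallel vectors generating $\mathbb Z^2$. Let $m\mapsto P_m$ and $m\mapsto E_m$ be independent real linear forms on $\mathbb Z^2$. Assume that the ratio of the two coefficients of $P$ is transcendental and that
$$|P_h|\ge c|h|^{-2}\qquad(h\ne0).\tag{2.3}$$
The configurations $(P_{g_n},E_{g_n})_{n\le N}$ are dense in $\mathbb R^{2N}$. To see this, take non-parallel rational vectors, identify the lattice they generate with $\mathbb Z^2$, and perturb $P$.

Fix such a configuration. For $\kappa,\Omega,\epsilon>0$ put
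$$k_n=\kappa P_{g_n},\qquad\omega_n=\Omega(E_{g_n}-\epsilon\,\delta_{nN}),\qquad a=\frac{\kappa^2}{2\Omega},\qquad b=\frac1\Omega.\tag{2.4}$$
On $\ell^2(\mathbb Z^2)$, with $(S_gu)(m)=u(m-g)$, define
$$K=a(\xi+P_m)^2-E_m+V,\qquad V=b\sum_nA_n\big(e^{i\phi_n}S_{g_n}+e^{-i\phi_n}S_{-g_n}\big).$$
Write $s_m=|\xi+P_m|$, $\eta=\phi_N$ and $V'=\partial_\eta V$. Let $u_\epsilon$ solve
$$i\epsilon\,\partial_\tau u_\epsilon=K(\eta+\tau)u_\epsilon,\qquad u_\epsilon(0)=\delta_0.$$
The solution of (2.1) starting from $e^{i\kappa\xi x}$ is $\sum_mu_\epsilon(\epsilon\Omega t,m)e^{i\kappa(\xi+P_m)x-i\Omega E_mt}$. This follows from the Dyson series, which also justifies superposing these solutions.

Replacing $\phi_n$ by $\phi_n+g_n\cdot\vartheta$ preserves the law of $\phi$ and multiplies the $m$-th term by $e^{im\cdot\vartheta}$. Averaging over $\vartheta\in\mathbb T^2$ removes the cross terms, so
$$\mathbb E\int_{|p|\le R}|\hat\psi(p,t)|^2dp=\mathbb E\int|\hat\psi_0(\kappa\xi)|^2\,\|1_{\kappa s\le R}\,u_\epsilon(\epsilon\Omega t)\|^2\,\kappa\,d\xi.\tag{2.5}$$
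The Theorem will follow from the next statement.

**Proposition.** *For almost every real $(a,b,\xi,\phi)$ with $a,b>0$, and every $R$, we have $\int_0^1\|1_{s\le R}u_\epsilon(\tau)\|^2d\tau\to0$ as $\epsilon=1/n\to0$.*

## 3. The resonant sites

We now allow complex parameters. Constants are uniform for $(a,b,\phi)$ in a compact set with $a\ne0$, and for all $(\xi,\lambda)\in\mathbb C^2$. Put
$$T=K-\lambda=D+V,\qquad D(m)=a(\xi+P_m)^2-E_m-\lambda.$$
Then
$$D(m+h)-D(m)=2aP_h(\xi+P_m)+aP_h^2-E_h.\tag{3.1}$$
Write $(Vu)(m)=\sum_gz_gu(m+g)$, where $g$ runs over the steps $\pm g_n$. Let $B(m,r)$ be the ball for the corresponding graph distance.

Fix $\theta>0$ with $\theta^2|B(0,3)|\le1/8$, and $C_0\ge1+\theta^{-1}\sum|z_g|$. A site $m$ is *resonant* if $|D(m)|\le C_0$. It is *critical* if $|D(m)|\le C_1\langle s_m\rangle^{-2}$, where $\langle s\rangle^2=1+s^2$ and $C_1$ is chosen below.

**Lemma 1.**

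(a) *If $m\neq n$ and $|D(m)|,|D(n)|\le C$, then $|P_m-P_n|\ge c\langle s_m\rangle^{-2/3}$.*

(b) *If $m$ is resonant, $s_m$ is large, and $Tu=0$ on $B(m,2)\setminus\{m\}$, then $|(Vu)(m)|\le Cs_m^{-2}\max_{B(m,3)}|u|$. Consequently, for large $C_1$,*
$$|u(m)|\le\theta\max_{B(m,3)}|u|\tag{3.2}$$
*whenever $m$ is not critical and $Tu=0$ on $B(m,2)$. If $m$ is not resonant, $(Tu)(m)=0$ suffices.*

(c) *Let the parameters converge, let $u_j\rightharpoonup u$ and $v_j\rightharpoonup v$, and let $T_ju_j$ and $D_jv_j$ be bounded. Then $\langle v_j,S_gu_j\rangle\to\langle v,S_gu\rangle$ for each step $g$. If $u=0$ and $\|u_j\|=1$, then $\|su_j\|\to\infty$.*

*Proof.* (a) Let $h=n-m$ and suppose $|P_h|\le1$. By (3.1), $|E_h|\le C(1+s_m|P_h|)$. Then (2.3) gives $|P_h|(1+s_m|P_h|)^2\ge c$.

(b) By (3.1), $|D(m+h)|\ge cs_m$ for $0\ne h\in B(0,2)$, and
$$D(m+g)^{-1}+D(m-g)^{-1}=O(s_m^{-2}).$$
The equation at $m+h$ gives $u(m+h)=O(s_m^{-1}\max|u|)$. The equation at $m+g$ then gives
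$$u(m+g)=-z_{-g}u(m)/D(m+g)+O(s_m^{-2}\max|u|).$$
Multiplying by $z_g$ and summing proves the first claim. For large $C_1$, every resonant site that is not critical has large $s_m$, and (3.2) follows. The non-resonant case follows from the choice of $C_0$.

(c) By (3.1), $\max(|D_j(m)|,|D_j(m-g)|)\to\infty$ as $m\to\infty$, uniformly in $j$. So the sums defining the scalar products have uniformly small tails. For the last claim, note that the sets $\{s\le L,\ |D_j|\le L\}$ lie in one finite set. ∎

By (3.2), a nonzero null vector of $T$ attains its maximum at a critical site. Hence $\dim\ker T$ is at most the number of critical sites.

For real parameters, call an eigenvalue *regular* if its eigenspace is finite dimensional and consists of exponentially decaying vectors.

**Lemma 2.** *Fix real $(b,\xi,\phi)$. For almost every $a>0$, every eigenvalue of $K$ is regular.*

*Proof.* Restrict $a$ to a compact interval. By (3.2) it suffices to show that each eigenvalue $\lambda$ has finitely many critical sites. Let $u$ be a unit eigenvector and $L$ a large power of two.

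Critical sites in $B(0,3L)$ have $s_m\le CL^{1/2}$, so by Lemma 1(a) there are $O(L^{5/6})$ of them. For some integer $L'\in[L,2L]$, none lies within distance $cL^{1/6}$ of the sphere of radius $L'$. Iterating (3.2) gives $u=O(e^{-cL^{1/6}})$ near this sphere. Thus $\lambda$ is within $L^{-20}$ of an eigenvalue of $K$ restricted to $B(0,L')$.

The ordered eigenvalues of all these restrictions are $O(L^3)$ functions $\lambda_i(a)$, with Lipschitz constants $O(L^2)$. If a site with $L^{10}\le s_m\le(2L)^{10}$ is critical, then
$$|as_m^2-E_m-\lambda_i(a)|\le CL^{-20}$$
for some $i$. For each $(i,m)$ this confines $a$ to a set of measure $O(L^{-40})$, and only $O(L^{30})$ sites can occur. The total measure is $O(L^{-7})$, so the Borel–Cantelli lemma applies. ∎

## 4. Continuation to complex mass

For a finite set $F$ of sites, let $T^F$ be the restriction of $T$ to the complement of $F$. When $T^F$ is invertible, the Schur complement
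$$M=T_{FF}-T_{FF^c}(T^F)^{-1}T_{F^cF}$$
satisfies $\ker M\cong\ker T$.

If $\operatorname{Im}a<0$, then $|D(m)|\to\infty$, so such an $F$ exists locally in the parameters. The holomorphic function $\Delta=\det M$ is independent of $F$ up to a nonvanishing factor. Its order of vanishing in $\lambda$ is the algebraic multiplicity of the eigenvalue.

**Lemma 3.** *There is a countable dense subset $\mathcal A$ of the lower half plane such that the following hold for each $a\in\mathcal A$.*

(i) *For almost every real $(\xi,b,\phi_1,\dots,\phi_{N-1})$, we have $\dim\ker T\le1$ for all $(\eta,\lambda)\in\mathbb C^2$.*

(ii) *For almost every real $(\xi,b,\phi)$, both $\partial_\lambda\Delta$ and $\partial_\eta\Delta$ are nonzero at every zero $\lambda$ of $\Delta$.*

The proof occupies this section. It uses standard facts on analytic sets [14].

### 4.1 Lowest order in the amplitude

A *word* for $h\in\mathbb Z^2$ is a vector $\nu\in\mathbb Z^N$ with $\sum\nu_ng_n=h$. It prescribes $|\nu_n|$ steps $\operatorname{sgn}(\nu_n)g_n$, and its length is $|\nu|=\sum|\nu_n|$. Each ordering of the steps is a path from $0$ to $h$. Put
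$$c_\nu=\sum_{\text{orderings}}\ \prod_{m\text{ intermediate}}D(m)^{-1}.$$

**Closed paths.** Since $N\ge3$, there are words for $0$ with $\nu_N\ne0$. Take a shortest one, and let $\lambda=a\xi^2$. By minimality no intermediate site is $0$. At $\xi=0$,
$$a^{|\nu|-1}c_\nu\to\sum\prod P_m^{-2}>0\qquad(a\to\infty).$$
So $c_\nu$ is a nonzero rational function of $\xi$ for all but finitely many $a$.

**Open paths.** Let $\nu$ be a shortest word for $h\ne0$. No intermediate site is $0$ or $h$. Determine $(\xi,\lambda)$ by $D(0)=D(h)=0$. We claim that $c_\nu\neq0$ for all but finitely many $a$. Here
$$D(m)/a=P_m(P_m-P_h)-\beta\ell(m),\qquad\ell(m)=\det(h,m),$$
where $\beta$ is a nonzero constant times $1/a$.

Thus $a^{|\nu|-1}c_\nu$ is a rational function, with rational coefficients, of $\beta$ and the coefficients of $P$. It is homogeneous under $(P,\beta)\mapsto(yP,y^2\beta)$. By the transcendence assumption, it suffices to show that it is not identically zero when $P$ is a free variable.

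If all steps are parallel to $h$, there is only one ordering and the claim is clear. Otherwise let $m_*$ be the sum of the steps with $\ell>0$, and put $\ell_*=\ell(m_*)>0$. Take $P=P^0+y\ell$, with $P^0$ real, $P^0_h=1$ and $y$ large. Choose $\beta=y^2\ell_*+O(y)$ so that $D(m_*)=0$. At the other intermediate sites:

- if $\ell(m)\ne0,\ell_*$, then $D(m)/a=y^2\ell(m)(\ell(m)-\ell_*)+O(y)$;
- if $\ell(m)=\ell_*$, then $m-m_*$ is parallel to $h$ and $|D(m)/a|\asymp y$;
- if $\ell(m)=0$, then $D(m)/a=P^0_m(P^0_m-1)\ne0$.

So only $m_*$ produces a pole at this $\beta$. Its residue is a nonzero multiple of a product of two sums.

The first sum runs over orderings of the steps with $\ell>0$, and all its terms have the same sign. The second runs over orderings of the remaining steps, from $m_*$ to $h$. The steps parallel to $h$, if any, are all equal. Orderings that place them last give terms of one sign, and every other term is smaller by a factor $O(1/y)$. Hence the residue is nonzero, which proves the claim.

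We choose $\mathcal A$ to avoid the countably many exceptional values of $a$ found in this subsection.

### 4.2 Large momenta

Fix $a\in\mathcal A$ and a ball $U$ of values of $(b,\phi)$ centred at $0$. Shifting the lattice by $h$ changes $(\xi,\lambda)$ by $(P_h,E_h)$. We may therefore regard $(\xi,\lambda)$ as a point of the quotient $\mathcal Q\cong(\mathbb C^*)^2$. As this point leaves compact subsets of $\mathcal Q$, all sites with bounded $|D(m)|$ have $s_m\to\infty$.

Any two resonant sites satisfy $\langle s_m\rangle\asymp\langle s_n\rangle$. This is clear if $|P_m-P_n|\le1$. Otherwise the imaginary part of (3.1) shows that $\operatorname{Im}\big(a(2\xi+P_m+P_n)\big)$ is bounded, which gives $s_n\le C\langle s_m\rangle$.

For three distinct sites, the imaginary part of the second divided difference of $D$ with respect to $P$ gives
$$|\operatorname{Im}a|\le\sum_{i=1}^3\frac{|D(m_i)|}{\prod_{j\ne i}|P_{m_i}-P_{m_j}|}.\tag{4.1}$$
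Fix $C_2\ge C_1$, and call a site *marked* if $|D(m)|\le C_2\langle s_m\rangle^{-2}$. For three marked sites, Lemma 1(a) bounds the right side of (4.1) by $C\sum\langle s_{m_i}\rangle^{-2/3}$. So outside a compact subset of $\mathcal Q$ at most two sites are marked.

Let $Z_h\subset\mathcal Q$ be the set where two sites differing by $\pm h$ are marked. These sets are compact and form a locally finite family. They are pairwise disjoint outside a compact set. Therefore

$(*)$ the union of all the $Z_h$ with any compact subset of $\mathcal Q$ has compact connected components.

### 4.3 Proof of Lemma 3

(i) The set $\mathcal S\subset\mathcal Q\times\mathbb C^{N+1}$ where $\dim\ker T\ge2$ is analytic. It suffices to prove $\dim\mathcal S\le N$. Its projection to the $N+1$ variables in (i) then meets their real space in a null set.

Over $U$, the $\mathcal Q$-coordinate of every point of $\mathcal S$ lies in $\bigcup Z_h$. Compact analytic subsets of $(\mathbb C^*)^2$ are finite, so by $(*)$ the fibres over $(b,\phi)$ are discrete.

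Suppose an irreducible component $Y$ has dimension at least $N+1$. Then its dimension is $N+1$, and its projection to $(b,\phi)$ is open. Take $U$ meeting the image, and a connected component of the part of $Y$ over $U$. By $(*)$ this component is relatively compact, so its image is both open and closed in $U$. Hence $Y$ contains a point with $b=0$.

At that point exactly two values of $D$ vanish, by (4.1). After a shift they are $D(0)$ and $D(h)$. With $F=\{0,h\}$, the set $\mathcal S$ is locally $\{M=0\}$. The two diagonal equations determine $(\xi,\lambda)$ as holomorphic functions of $(b,\phi)$, because their Jacobian at $b=0$ is $\pm2aP_h\ne0$. By dimension, $M_{h0}$ vanishes on this whole graph.

However, the Neumann series shows that the lowest order term of $M_{h0}$ in $b$ is
$$\pm\sum_{\nu\text{ shortest for }h}b^{|\nu|}c_\nu\,e^{i\nu\cdot\phi}\prod_nA_n^{|\nu_n|}.$$
This is not identically zero, by Section 4.1, and we have a contradiction.

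(ii) If (ii) fails, then $\partial_\lambda\Delta\,\partial_\eta\Delta$ vanishes on an irreducible component $Y$ of the hypersurface $\Delta=0$. A nonempty fibre of $Y$ over some $(b,\phi)\in U$ contains a closed, connected, noncompact subset of $\mathcal Q$. By $(*)$ it contains points arbitrarily far out at which exactly one site, say $0$, is marked. This site is critical.

At such a point consider the circle $|D(0)|=2C_1\langle s_0\rangle^{-2}$ in the $\lambda$ plane. Take $C_2$ large. Since resonant sites have comparable $s_m$, no site other than $0$ is critical on or inside this circle. So the circle contains no eigenvalue, for any $(b,\phi)\in U$ and any nearby $\xi$.

At $b=0$ the circle encloses one simple eigenvalue, and hence it does so throughout $U$. This eigenvalue $\lambda(\xi,b,\phi)$ is holomorphic, and its graph lies in $Y$. Consequently $\partial_\eta\lambda\equiv0$.

But the first $\eta$-dependent term of its expansion in $b$ is
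$$\pm\sum_\nu b^{|\nu|}c_\nu\, e^{i\nu\cdot\phi}\prod_n A_n^{|\nu_n|},$$
summed over the shortest words for $0$ with $\nu_N\ne0$. Again this is not identically zero. ∎

## 5. Return to real mass

Fix real $(\xi,b,\phi_1,\dots,\phi_{N-1})$ such that, for every $a\in\mathcal A$, (i) holds and (ii) holds for almost every $\eta$. Almost every choice qualifies. The remaining parameters are $w=(a,\eta,\lambda)$. We shall use the identity
$$\operatorname{Im}\langle v,Tv\rangle=\operatorname{Im}a\,\|sv\|^2+\sinh(\operatorname{Im}\eta)\,\langle v,V'(\operatorname{Re}\eta)v\rangle-\operatorname{Im}\lambda\,\|v\|^2,\tag{5.1}$$
where the first term is omitted for real $a$.

### 5.1 Local continuation of a level

Let $w_0$ be real, with $a_0>0$ and $\lambda_0$ a regular eigenvalue. Put $\mathcal N=\ker T(w_0)$ and $d=\dim\mathcal N$. Choose $F$ so that restriction $\mathcal N\to\mathbb C^F$ is bijective.

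For $\sigma>0$ we use two kinds of direction $e$, with $W$ the derivative of $T$ along $e$ at $w_0$:
$$\text{I:}\ \ e=(-1,0,-\sigma),\ \ W=\sigma-s^2;\qquad\quad\text{II:}\ \ e=(0,\pm1,\sigma),\ \ W=\pm V'-\sigma.$$
Call $w_0$ *positive* if $W$ is positive definite on $\mathcal N$. Introduce coordinates by
$$w=w_0+qe+(-\alpha,0,\zeta),$$
with $\alpha=0$ in case I. Let $\mathbb D^+_r$ be the open upper half disc of radius $r$.

**Lemma 4.** *Let $w_0$ be positive. There are arbitrarily small $r>\rho>0$ such that the following holds for $\zeta\in\mathbb D_\rho^+$, $|\alpha|<\rho$ and $\operatorname{Im}\alpha\ge0$. The operator $T^F$ is invertible for $q\in\mathbb D_r^+$, and $\det M$ has exactly $d$ zeros $q\in\mathbb D^+_r$. They satisfy $|q|\le C(|\zeta|+|\alpha|)$. The corresponding null vectors of $T$ and of its transpose $T^t$ satisfy $\|u\|\le C\|u|_F\|$.*

*Proof.* We start with a compactness observation. Suppose that $w_j\to w_0$, that $u_j$ and $T(w_j)u_j$ are bounded, and that $T(w_j)u_j\to0$ pointwise off $F$. Then every weak limit point $u$ of $u_j$ belongs to $\mathcal N$. Indeed, $T(w_0)u$ is supported in $F$ and orthogonal to $\mathcal N$, so it vanishes. In particular, $u_j\rightharpoonup0$ if $u_j|_F\to0$.

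By Lemma 1(c), there is therefore a $c>0$ such that, for all complex $w$ near $w_0$,
$$v|_F=0,\ \ \|T^Fv\|\le c\|v\|\quad\Longrightarrow\quad|\langle v,V'v\rangle|\le\tfrac\sigma4\|v\|^2,\ \ \|sv\|^2\ge2\sigma\|v\|^2.\tag{5.2}$$
Such vectors satisfy $\langle v,Wv\rangle\le-\frac\sigma2\|v\|^2$. In the new coordinates (5.1) reads
$$\operatorname{Im}\langle v,Tv\rangle=\operatorname{Im}q\,\big(\langle v,Wv\rangle+O(r)\|v\|^2\big)-\operatorname{Im}\zeta\,\|v\|^2-\operatorname{Im}\alpha\,\|sv\|^2.\tag{5.3}$$
Hence $\|T^Fv\|\ge\operatorname{Im}\zeta\,\|v\|$ for all $v$ vanishing on $F$. The same argument applies to $T^t$, so $\|(T^F)^{-1}\|\le1/\operatorname{Im}\zeta$.

Finitely supported vectors form a core, so this inverse is strongly continuous up to real $\alpha$. It is holomorphic in $(q,\zeta)$, and also in $\alpha$ when $\operatorname{Im}\alpha>0$.

Now let $u$ be a unit null vector. By (5.3), $\operatorname{Im}q\ge c\operatorname{Im}\zeta$ and $\langle u,Wu\rangle\ge-Cr$. The observation and Lemma 1(c) then give $\|u|_F\|\ge c$ for small $r$. Let $u_0\in\mathcal N$ agree with $u$ on $F$. Then $u-u_0\rightharpoonup0$ as $r\to0$, and
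$$0=\langle u_0,Tu\rangle=q\big(\langle u_0,Wu_0\rangle+o(1)\big)+O(|\zeta|+|\alpha|).$$
Thus $|q|\le C(|\zeta|+|\alpha|)$. For $\rho\ll r$ the zeros cannot reach the boundary of $\mathbb D_r^+$, so their number is constant.

To count them, take $\alpha=0$, $\zeta=iy$ and $q=yq'$, with $q'$ in a compact subset of the upper half plane. For $u_0\in\mathcal N$, put $u=u_0-(T^F)^{-1}1_{F^c}Tu_0$, so that $Tu=M(u_0|_F)$. As $y\to0$, $u$ stays bounded and hence $u\rightharpoonup u_0$. For $u_0'\in\mathcal N$ we obtain
$$y^{-1}\langle u_0',Tu\rangle\to\langle u_0',(q'W-i)u_0\rangle$$
boundedly. The determinant of the limit has $d$ zeros, all in the upper half plane. Hurwitz's theorem finishes the proof. ∎

The real points with $|q|<r$ and $|\zeta|,|\alpha|<\rho$ form a *chart*. For a given direction, countably many charts cover any set of positive points (in case I we keep $\eta$ fixed).

When $d=1$, write $F=\{o\}$ and denote the zero by $q=f(\zeta,\alpha)$. Normalize the null vectors $u$ of $T$ and $\tilde u$ of $T^t$ by $u(o)=\tilde u(o)=1$. The triple $\mathbf f=(f,u,\tilde u)$ is bounded and holomorphic, and it is continuous up to real $\alpha$.

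Suppose a point $(q_*,\zeta_*,\alpha)$ of the chart is also simple, regular and positive. Lemma 4 at that point produces a zero tending to $q_*$, and this zero must be $f$. So, with $u_*$ the null vector there normalized by $u_*(o)=1$,
$$f\to q_*,\qquad u\rightharpoonup u_*,\qquad\tilde u\rightharpoonup\overline{u_*}\qquad(\zeta\to\zeta_*).\tag{5.4}$$

### 5.2 The levels are simple and not flat

For a simple eigenvalue with unit eigenvector $u$, call $\dot\lambda=\langle u,V'u\rangle$ its *slope*.

**Lemma 5.** *For almost every real $(a,\eta)$ with $a>0$, every eigenvalue is regular and simple and has nonzero slope.*

*Proof.* The exceptional set is a projection of a Borel set, hence measurable. So we may fix an $\eta$ for which (ii) holds, and suppose that the exceptional $a$ have positive measure. By Lemma 2 we may assume that their eigenvalues are regular. Each such eigenvalue is positive in case I for some integer $\sigma$.

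By countable subadditivity there is a set of exceptional points, whose values of $a$ have positive outer measure, that share $\sigma$, $d$ and $F$ and lie in one chart centred at one of them. Choose a unit null vector at each point. By separability we may also assume that these vectors are so close in the norm $\|u\|+\|su\|$ that $|\langle u,Wu'\rangle|\ge c$ for any two of them.

Self-adjointness gives
$$(q-q')\langle u,Wu'\rangle=(\zeta-\zeta')\langle u,u'\rangle.$$
So $q$ is a Lipschitz function of $\zeta$ on this set. Its values $\zeta_*$ therefore have positive outer measure.

Let $f(\zeta)$ be the mean of the $d$ zeros $f_i(\zeta)$. By Lemma 4 at the exceptional points, all $f_i$ have the same limit at each $\zeta_*$. By the theorem of F. and M. Riesz, a bounded holomorphic function with zero boundary values on a set of positive measure vanishes identically. Applying this to the coefficients gives
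$$\prod_i(q-f_i)=(q-f)^d.$$
If $d\ge2$, it follows that $\partial_\lambda\Delta=0$ on the curve $q=f(\zeta)$.

If $d=1$, the slope vanishes at the exceptional points. By (5.4) and Lemma 1(c), the bounded holomorphic function $\partial_\eta M=\sum_m\tilde u(m)(V'u)(m)$ tends to zero at each $\zeta_*$. So $\partial_\eta\Delta=0$ on the curve.

Finally, $f$ is not constant, since $\operatorname{Im}f>0$ and $f\to0$ as $\zeta\to0$. Thus $a=a_0-f(\zeta)$ lies in $\mathcal A$ for some $\zeta$. In both cases this contradicts (ii). ∎

### 5.3 No level can be followed

**Lemma 6.** *The following holds for almost every $a>0$. Let $\chi$ be a Lipschitz function on an interval. Suppose that, for almost every $\eta$ with $\chi'(\eta)\ne0$, the number $\chi(\eta)$ is an eigenvalue of $K(\eta)$ whose slope satisfies $0<\chi'(\eta)/\dot\lambda\le1$. Then $\chi$ is constant.*

*Proof.* Suppose nonconstant curves exist for a set of $a$ of positive outer measure. We may assume that, for these $a$, the conclusion of Lemma 5 holds for almost every $\eta$. We shall construct a double null space, contradicting (i).

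**Step 1: reflection.** Choose a point of such a curve at which $\chi'\ne0$ and both the hypothesis and Lemma 5 apply. Choose the sign and a rational $\sigma$ with $0<\sigma<\pm\chi'$ there. This point is simple and positive in case II, so it lies in one of countably many charts with $d=1$.

Along the curve, $\zeta$ is a Lipschitz function of $q$, with derivative $\pm\chi'-\sigma>0$ at the chosen point. So it increases through an interval $I$ with rational endpoints while the curve stays in the chart.

A Lipschitz function maps null sets, and the set where its derivative vanishes, to null sets. Hence almost every $\zeta_*\in I$ is first reached at a point where $\pm\chi'>\sigma$ and the eigenvalue is simple, regular and positive. Thus (5.4) holds for almost every $\zeta_*\in I$.

These boundary values are invariant under $(f,u,\tilde u)\mapsto(\bar f,\overline{\tilde u},\bar u)$. By the Schwarz reflection principle for bounded functions, $\mathbf f(\cdot,\alpha)$ extends to the disc with diameter $I$, with the same bound. By countability, one chart and one interval $I$ serve for a set $X$ of real $\alpha$ of positive outer measure.

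**Step 2: extension to complex mass.** Write $|I|=34\delta$, and let $\zeta_1$ lie at height $\delta$ above the midpoint of $I$. Expand $\mathbf f=\sum_n\mathbf f_n(\alpha)(\zeta-\zeta_1)^n$. Cauchy's estimates and continuity give
$$\|\mathbf f_n\|\le C\delta^{-n}\ \text{ on }\mathbb D_\rho^+,\qquad\|\mathbf f_n\|\le C(16\delta)^{-n}\ \text{ on }\overline X\cap(-\rho,\rho).$$
Choose $\alpha_*\in X$ that is a density point of $\overline X$. Near $\alpha_*$, in the sector $|\operatorname{Re}\alpha-\alpha_*|\le\operatorname{Im}\alpha$, the harmonic measure of $\overline X$ exceeds $1/2$. The two-constants theorem gives $\|\mathbf f_n\|\le C(4\delta)^{-n}$ there.

For these $\alpha$, then, $\mathbf f$ extends to $|\zeta-\zeta_1|<3\delta$. The equations $Tu=T^t\tilde u=0$ and $u(o)=\tilde u(o)=1$ persist. Moreover $\mathbf f(\cdot,\alpha)\to\mathbf f(\cdot,\alpha_*)$ locally uniformly as $\alpha\to\alpha_*$.

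Along this branch $\lambda=\lambda_0+\sigma f+\zeta$. At $\alpha_*$, the imaginary parts of $f$ and $\zeta$ have the same sign. So we can choose a point with
$$\operatorname{Im}\zeta<0,\qquad\partial_\zeta\lambda\ne0,\qquad\lambda=\lambda_*,\qquad\gamma:=-\operatorname{Im}\lambda_*>\sigma|\operatorname{Im}\eta|.$$
For $\alpha$ near $\alpha_*$ in the sector, we parametrize the branch by $\lambda$ in a fixed small disc around $\lambda_*$. On it $\eta=\eta(\lambda)$ is holomorphic, $|\operatorname{Im}\eta|\le\gamma/\sigma$, and (5.2) applies.

**Step 3: a high level that meets the branch.** Put $a_*=a_0-\alpha_*$. We claim that there are sites with
$$s_m\to\infty,\qquad a_*s_m^2-E_m\to\operatorname{Re}\lambda_*.\tag{5.5}$$
Take a primitive $h$ with $|P_h|$ small. On each lattice line $m_0+nh$, the function $a_*s_m^2-E_m-\operatorname{Re}\lambda_*$ is quadratic in $n$, with leading coefficient $a_*P_h^2$. Its minima over real $n$, for the different lines, form an arithmetic progression with difference $C/|P_h|$.

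Choose the line with minimum in $[-C/|P_h|,0)$. At a real zero the derivative in $n$ is $O(|P_h|^{1/2})$, and so is the value at the nearest integer. At that site $s_m\ge|E_h|/(2a_*|P_h|)-C|P_h|^{-1/2}$. Letting $P_h\to0$ proves (5.5).

Take such a site $m$ with $S=s_m$ large, and choose $a\in\mathcal A$ with $|aS^2-E_m-\lambda_*|\le S^{-3}$. Then $a=a_*-(i\gamma+o(1))S^{-2}$, so $\alpha=a_0-a$ lies in the sector.

Consider sites $n$ with $s_n\ge S^{0.95}$ and $|as_n^2-E_n-\lambda_*|\le2S^{-1.8}$. Taking imaginary parts gives $|s_n-S|\le CS^{-0.8}$. By Lemma 1(a), there is at most one such site for each sign of $\xi+P_n$, and $m$ is one of them. We can therefore choose a circle around $\lambda_*$, of radius $S^{-1.8}$ or $\frac12S^{-1.8}$, on which no site with $s_n\ge S^{0.95}$ is critical.

**Step 4: a second null vector.** Suppose $T^F$ is invertible along the branch on the closed disc bounded by this circle. Put $v=(T^F)^{-1}\delta_m$, with $v(o)=0$. Then $v(m)$ is holomorphic in $\lambda$.

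On the circle, Lemma 1(b) gives
$$1=D(m)v(m)+O(S^{-2}\|v\|),\qquad|D(m)|\asymp S^{-1.8}.\tag{5.6}$$
In particular $1\le CS^{-1.8}\|v\|$, so $v$ satisfies the hypothesis of (5.2).

Inequality (3.2) holds for $v$ at every $n\ne m$ with $s_n\ge S^{0.95}$, because the other sites of $B(m,2)$ are not resonant. Square it, multiply by $s_n^2$ and sum. By the choice of $\theta$, the result is at most $\frac14\|sv\|^2$, which is finite since $a$ is not real. Hence
$$\|sv\|^2\le2S^{1.9}\|v\|^2+2S^2|v(m)|^2.$$
On the other hand, (5.1) and (5.2) give
$$\tfrac\gamma2\|v\|^2-2\gamma S^{-2}\|sv\|^2\le\operatorname{Im}\langle v,Tv\rangle\le\|v\|\le CS^{-1.8}\|v\|^2.$$
Together these imply $\|v\|\le C|v(m)|$. Then (5.6) shows that $v(m)=(1+o(1))/(\lambda_*-\lambda)$ on the circle. This has winding number $-1$, which is impossible for a holomorphic function.

So $T^F$ fails to be invertible at some point of the disc. It has compact resolvent, so there is a $v\ne0$ with $v(o)=0$ and $Tv=c\,\delta_o$. Pairing with $\tilde u$ gives $c=0$. Thus $u$ and $v$ are independent null vectors, with $a\in\mathcal A$. This contradicts (i). ∎

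## 6. Spreading in momentum space

**Proof of the Proposition.** Fix the parameters as in Section 5. Take $a$ such that Lemma 6 holds and Lemma 5 holds for almost every $\eta$. Write $K_\tau=K(\eta+\tau)$. Differentiating $K_\tau u_\epsilon$ shows that $\|K_\tau u_\epsilon(\tau)\|\le C$ on $[0,1]$, uniformly in $\epsilon$.

Along a subsequence, $|u_\epsilon\rangle\langle u_\epsilon|$ converges weak-$*$, against integrable functions of $\tau$ with values in the compact operators, to trace class operators $\Gamma_\tau\ge0$. Test the equation
$$i\epsilon\,\partial_\tau|u_\epsilon\rangle\langle u_\epsilon|=\big[K_\tau,|u_\epsilon\rangle\langle u_\epsilon|\big]$$
on finitely supported vectors. It shows that $\Gamma_\tau$ commutes with $K_\tau$ for almost every $\tau$. Since $\Gamma_\tau$ is compact and the eigenvalues of $K_\tau$ are simple,
$$\Gamma_\tau=\sum_\lambda p_\lambda(\tau)\,|u_\lambda\rangle\langle u_\lambda|,$$
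where $u_\lambda$ are the unit eigenvectors of $K_\tau$.

Let $\mu^\epsilon_\tau$ be the spectral measure of $K_\tau$ in $u_\epsilon(\tau)$. With $G=(K_\tau-z)^{-1}$ and $z\notin\mathbb R$,
$$\frac d{d\tau}\int\frac{d\mu_\tau^\epsilon(\lambda)}{\lambda-z}=-\langle u_\epsilon,GV'Gu_\epsilon\rangle.\tag{6.1}$$
The right side is bounded, and so are the second moments of $\mu^\epsilon_\tau$. Along a further subsequence, $\mu_\tau^\epsilon$ therefore converges for every $\tau$ to a weakly continuous family of probability measures $\mu_\tau$. By lower semicontinuity, $\mu_\tau\ge\sum p_\lambda\delta_\lambda$ for almost every $\tau$.

By Lemma 1(c), $GV'G$ is compact, so we may pass to the limit in (6.1). A finite measure is determined by its Stieltjes transform, and we obtain
$$\partial_\tau\mu+\partial_\lambda(v\mu)=0,\qquad v\mu_\tau=\sum_\lambda p_\lambda\dot\lambda\,\delta_\lambda.$$
The velocity $v$ is bounded. Up to a $\mu$-null set, it is nonzero only at eigenvalues, where $0<v/\dot\lambda\le1$.

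We now use the superposition principle [15, Theorem 8.2.1]. It states that such a solution is the family of marginals of a probability measure on absolutely continuous curves satisfying $\chi'(\tau)=v(\tau,\chi(\tau))$ almost everywhere.

By Lemma 6, almost all these curves are constant. Hence $v=0$ $\mu$-almost everywhere. All slopes are nonzero, so every $p_\lambda$ vanishes and $\Gamma=0$.

This holds for every subsequential limit. Thus $\int_0^1\|1_Fu_\epsilon\|^2d\tau\to0$ for each finite set $F$. The bound on $K_\tau u_\epsilon$ gives $\|1_{s\le R,\,|E|>L}\,u_\epsilon\|\le C_R/L$ for large $L$, and the stated convergence follows. The set of parameters where it holds is Borel, so Fubini's theorem completes the proof. ∎

**Proof of the Theorem.** Let $(e_i)$ be an orthonormal basis of $L^2(\mathbb R)$, and let $\psi_i$ solve (2.1) with initial value $e_i$. Put
$$\Phi(t;k,\omega)=\sum_{i,R\ge1}2^{-i-R}\,\frac1t\int_0^t\mathbb E\int_{|p|\le R}|\hat\psi_i(p,t')|^2\,dp\,dt'.$$
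By the Dyson series and dominated convergence, $\Phi$ is continuous in $(k,\omega)$. So the set
$$O_j=\{(k,\omega):\ \Phi(t;k,\omega)<2^{-j}\text{ for some }t>j\}$$
is open.

It is also dense. Take any configuration from Section 2.2. Choose $(\kappa,\Omega)$ near $(1,1)$ such that the Proposition holds for almost every $(\xi,\phi)$. By (2.5) and dominated convergence, the parameters (2.4) satisfy $\Phi(1/(\epsilon\Omega);k,\omega)\to0$ as $\epsilon=1/n\to0$.

By Baire's theorem, $\bigcap_jO_j\cap\{\text{all }k_n\ne0\}$ is a dense $G_\delta$. For a point of this set choose $t_j>j$ with $\Phi(t_j;k,\omega)<2^{-j}$. Summability gives (2.2) for almost every $\phi$, simultaneously for all $e_i$ and all $R$. Linearity and unitarity extend it to every $\psi_0$.

Finally,
$$\|\partial_x\psi\|^2\ge R^2\Big(\|\psi_0\|^2-\int_{|p|\le R}|\hat\psi|^2\,dp\Big)$$
for every $R$. This proves the assertion about the kinetic energy. ∎

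Bounded resonant velocities therefore do not prevent unbounded energy growth. The proof gives no bound on the times $t_j$, so it is compatible with the saturation seen over finite times in [1]. It does not decide the case $N=2$, or the behaviour for Lebesgue almost every $(k,\omega)$, since a dense $G_\delta$ can have measure zero. It does show that, for $N\ge3$, any boundedness theorem for (2.1) must exclude a residual set of wave numbers and frequencies, however weak the driving.

## References

1. T. Kachman, S. Fishman, A. Soffer, *Numerical implementation of the multiscale and averaging methods for quasi periodic systems*, arXiv:1501.03132.
2. S. Fishman, A. Soffer, *Multiscale time averaging, reloaded*, arXiv:1207.1125.
3. L. Levi, Y. Krivolapov, S. Fishman, M. Segev, Nature Phys. 8 (2012), 912.
4. J. Bourgain, Comm. Math. Phys. 204 (1999), 207.
5. L. H. Eliasson, S. B. Kuksin, Comm. Math. Phys. 286 (2009), 125.
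6. A. Soffer, *Propagation of regularity for Schrödinger equations with time dependent potentials*, arXiv:2605.27321.
7. G. Casati, I. Guarneri, Comm. Math. Phys. 95 (1984), 121.
8. S. De Bièvre, G. Forni, *Transport properties of kicked and quasi-periodic Hamiltonians*, arXiv:chao-dyn/9801003.
9. D. W. Hone, R. Ketzmerick, W. Kohn, *Time dependent Floquet theory and absence of an adiabatic limit*, arXiv:cond-mat/9706182.
10. I. M. Krichever, Uspekhi Mat. Nauk 44:2 (1989), 121.
11. J. Feldman, H. Knörrer, E. Trubowitz, *Riemann Surfaces of Infinite Genus*, AMS, 2003.
12. S. Kotani, in *Stochastic Analysis (Katata/Kyoto, 1982)*, North-Holland, 1984, 225.
13. M. Jarnicki, P. Pflug, *Separately Analytic Functions*, EMS, 2011.
14. E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.
15. L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
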